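\documentclass[aps]{revtex4}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Chaos in the Walker: Symbolic Dynamics for the Simplest Passive Biped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without numerical integration, that the simplest passive walking model is chaotic. Its stride map has infinite topological entropy on every ramp with slope between $0.002$ and $0.2$ radians. At slope $0.2$, ordinary steps already suffice: short and long steps can follow each other in any prescribed order. A period-one gait of long steps exists at every positive slope up to $0.2$.
\end{abstract}

\maketitle

\section*{Introduction}

Passive walkers descend a ramp without motors or control, and so isolate the part of locomotion that is purely mechanical. The standard example is the simplest walking model of Garcia, Chatterjee, Ruina and Coleman\cite{Garcia}, whose only parameter is the slope $\gamma$. Simulations show a stable gait that undergoes period doubling above $\gamma\approx0.015$ and becomes chaotic just below $\gamma\approx0.019$. Myers and Sethna\cite{MS} made this behavior the subject of the Walker module in their computational methods course, where the chaos is a numerical observation. Our aim is to prove that the model has chaotic gaits.

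The closest theorem is that of Makarenkov\cite{Mak}, who justified the expansion of Ref.~\cite{Garcia} and obtained a stable period-one gait for sufficiently small $\gamma$. Work on more complicated gaits has relied on computation. Li and Yang\cite{LY} found further periodic gaits and gave a computer-assisted verification of a topological horseshoe. Obayashi et al.\cite{Oba} and Okamoto et al.\cite{Oka} traced the fractal basin of attraction to the saddle of the inverted pendulum and to repeated stretching and bending. To our knowledge, chaos has not been proved by hand or on an explicit interval of slopes, and the entropy was not known to be infinite.

Our main tool is a bound on the amplitude that the swing leg can lose during a step, however long the step lasts. We pass from this bound to symbolic dynamics by a Poincar\'e--Miranda argument, in the spirit of covering relations\cite{ZG}. The source of the infinitely many symbols resembles that near a homoclinic loop to a saddle-center\cite{MHO}. Periodic solutions with extra leg oscillations were already noticed in the small-slope analysis of Ref.~\cite{Garcia}. All decimal constants in our proofs come from evaluating elementary functions.

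\section*{Gaits of the Walker}

We first state the results. We then study each leg in turn, locate the heelstrike, and join steps into gaits.

\subsection*{The model and the results}

Let $\theta$ be the angle of the stance leg from the normal to the ramp, and let $\phi$ be the angle between the legs. Between heelstrikes,
\[
\ddot\theta=\sin(\theta-\gamma),\qquad
\ddot\phi=\ddot\theta+\big(\dot\theta^2-\cos(\theta-\gamma)\big)\sin\phi .
\]
The swing foot has height $2\sin(\phi/2)\sin(c/2)$, where $c=\phi-2\theta$. A step ends when this foot first comes down on the ramp ahead of the stance foot, that is, when $c$ first passes from negative to positive with $\phi<0$. Other contacts are ignored as scuffing. If the step ends with $\theta=-a$ and angular velocity $\dot\theta^-$, the next begins with
\[
\theta=a,\qquad \phi=2a,\qquad \dot\theta=\dot\theta^-\cos2a,\qquad \dot\phi=(1-\cos2a)\dot\theta .
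\]
The \emph{stride map} carries $(\theta,\dot\theta)$ from the start of one step to the start of the next. A \emph{gait} is a bi-infinite orbit of this map.

We classify steps using the swing coordinate $w=-\phi+(\theta-\gamma)/2$. A step is \emph{short} if $w$ changes sign once and $\dot w>0$ from then through the heelstrike. It has \emph{type $k$}, for $k=0,1,2,\dots$, if $w$ changes sign $2k+1$ times and $\dot w$ vanishes between the last sign change and the heelstrike. Steps of type $0$ are called \emph{long}. Short and long steps are the ordinary ones, with a single forward swing. A step of type $k$ contains $k$ extra oscillations, made while the stance leg is nearly upright.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0.002\le\gamma\le0.2$. Every bi-infinite sequence of integers $k_n\ge2$ is the sequence of types of a gait. If $\gamma\ge0.015$, the same holds for $k_n\ge1$. The stride map has compact invariant sets of arbitrarily large topological entropy.}

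\medskip\noindent\textbf{Theorem 2.} \emph{Let $\gamma=0.2$. Every bi-infinite sequence of short and long steps is realized by a gait. There is a compact invariant set of such gaits with entropy at least $\log2$.}

\medskip\noindent\textbf{Theorem 3.} \emph{For every $0<\gamma\le0.2$ there is a period-one gait of long steps.}

\medskip
In Theorems 1 and 2, a periodic sequence is realized by a gait with the same least period, so all periods occur. In all three theorems the heelstrikes are transversal and the stance leg stays in compression.

\subsection*{Energy balance: The stance leg}

The stance leg is an inverted pendulum that drives the swing leg. Put $x=\gamma-\theta$, $z=-\phi$ and $\psi=z-x$. Then $w=z-x/2$, $c=2x-z-2\gamma$, and
\[
\dot x^2=2E+4\sin^2\frac x2,\qquad \ddot\psi=-N\sin z,\qquad \ddot w=\frac12\sin x-N\sin z .
\]
Here $E$ is constant during a step, and $N=\cos x-\dot x^2=3\cos x-2-2E$ is the compressive force in the stance leg.

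For a step from $\theta=a$ to $\theta=-a'$, write
\[
p=a-\gamma,\quad p'=a'-\gamma,\quad q=p'+2\gamma,\quad W=\tfrac32p+2\gamma,\quad W'=\tfrac32p'+\gamma .
\]
The step starts with $x=-p$, $w=-W$ and $\dot w=(\frac12-\cos2a)\dot x$. It ends with $x=q$ and $w=W'$. By the heelstrike rule, the next step has energy
\begin{equation}\label{G}
G(a',E)=E\cos^22a'+h(a')\sin^22a',\qquad
h(a)=\frac{\sin\gamma}{2\sin a\cos^2a}-1+\cos(a+\gamma).
\end{equation}
On $(0,0.6)$ we have $dh/da\le-\sin(a+\gamma)$. The zero $b$ of $h$ satisfies $\sin\frac{b-\gamma}2=\cos2b\,\sin\frac{b+\gamma}2$, or $\tan\frac\gamma2=\tan^2b\tan\frac b2$. For $\gamma\le0.2$ it follows that
\begin{equation}\label{b}
b\le0.542,\qquad b^3(1+0.7b^2)\le\gamma\le0.38\,b .
\end{equation}
For the lower bound, use $\tan v\ge v+v^3/3$ and $\arctan v\ge v-v^3/3$.

We now treat $(p,E,p')$ as free parameters, subject to
\begin{equation}\label{box}
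0<\gamma\le0.2,\qquad 0<p,p'\le0.36,\qquad p'\le\tfrac32p,\qquad 0<E\le0.05 .
\end{equation}
We follow the solution with $\dot x>0$, disregarding heelstrikes, until the time $T$ at which $x=q$. Let $u$ be the time at which $x=0$, and put
\[
\omega=\sqrt{1-2E},\qquad \rho=2\sin(W/2),\qquad \rho'=2\sin(W'/2).
\]
Conditions (\ref{box}) give
\[
a\le0.56,\quad q\le\min(W,0.76),\quad p\le\tfrac23W,\quad 0.963W\le\rho\le0.906,\quad 0<N\le\omega^2 .
\]

The variable $Y=4\tan(x/4)$ satisfies $|x|\le|Y|\le1.013|x|$, with $1.003$ in place of $1.013$ when $x\le0$. It also satisfies $\dot Y^2\ge Y^2+2E$. Integrating, and using the concavity of $\arsinh$, we obtain
\begin{equation}\label{stance}
-1.003\,p\,e^{-t}\le x(t)\le1.013\,q\,e^{t-T},\qquad
E\le\frac{0.1283\,(p+q)^2}{\sinh^2(T/2)} .
\end{equation}

\subsection*{Amplitude and phase: The swing leg}

The coordinate $w$ moves almost like a free pendulum. Write $\ddot w=-\omega^2\sin w+D(w,x)$. Then $D(w,0)=0$, $D(-w,-x)=-D(w,x)$, and
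\[
\partial_xD=E+1-\cos x+\tfrac12N(1-\cos z)+3\sin x\sin z .
\]
Put $y=2\sin(w/2)$. Since $|\sin z|\le|2\sin(z/2)|\le|y|+|x|/2$, integration in $x$ gives
\begin{equation}\label{D}
|D|\le|x|\left(E+\tfrac14y^2+\tfrac{13}8|xy|+\tfrac{11}{16}x^2\right).
\end{equation}
Define an amplitude $r$ and a continuous phase $\alpha$ by $y=-r\cos\alpha$ and $\dot w=\omega r\sin\alpha$, with $|\alpha(0)|<\pi/2$. Then
\begin{equation}\label{polar}
\dot r=\frac{D\sin\alpha}{\omega},\qquad \dot\alpha=\omega\cos\frac w2-\frac{yD}{\omega r^2},
\end{equation}
and (\ref{D}) yields
\begin{equation}\label{dr}
\left|\frac{dr}{dx}\right|\le\frac{|x|}{\omega\dot x}\left(E+0.0963r^2+\tfrac{13}{16}r|x|+\tfrac{11}{16}x^2\right).
\end{equation}
The phase crosses odd multiples of $\pi/2$ only upward.

Since $\dot x(0)/\omega\le0.504$, we have $\rho\le r(0)\le0.941$. Moreover $\alpha(0)\le0.043$. Indeed, $\alpha(0)>0$ requires $a>\pi/6$, and then $\rho\ge0.765$ and $\frac12-\cos2a\le0.0644$.

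\medskip\noindent\textbf{Lemma 1.} \emph{On $[0,T]$ we have $0.2W<r<1.94$ and $|w|+|x|/2<\pi$. As $E\to0$, $\alpha(T)\to\infty$, uniformly for $p$ bounded away from zero.}

\smallskip\noindent\emph{Proof.} The prefactor in (\ref{dr}) is at most $1.08$. While $0<r<2$, replace $r^2$ by $2r$. In the resulting linear inequality, the coefficient of $r$ has integral at most $0.544$. The remaining term has integral at most $\min(0.181,0.33W)$. Gronwall's inequality, used in both directions, gives
\[
\rho/1.723-0.33W\le r\le1.723\,(0.941+0.181).
\]
The stated bounds therefore persist up to $T$. By (\ref{D}), $\int|D|\,dt$ stays bounded as $E\to0$. Since $T\to\infty$ and $\cos(w/2)>0.24$, (\ref{polar}) gives the last claim. $\square$

\medskip
Three facts about signs follow:
\begin{align}
&D\ge0\ \text{ if }x,w\ge0,\qquad D\le0\ \text{ if }x,w\le0;\label{s1}\\
&\ddot w\ge0\ \text{ if }w\le0\le x,\qquad \ddot w\le0\ \text{ if }x\le0\le w;\label{s2}\\
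&-yD\le|xy|\left(E+\tfrac14y^2+\tfrac{11}{16}x^2\right).\label{s3}
\end{align}
The first is read off from $\partial_xD$. For the others it suffices, by symmetry and (\ref{s1}), to take $w\le0\le x$. Then $\sin z\le\sin(x/2)$ and $N\le\cos(x/2)$, which gives (\ref{s2}). Integrating $\partial_xD$ with $\sin z\le x/2$ and $4\sin^2(z/2)\le y^2+x^2/4$ gives (\ref{s3}).

We say that the leg \emph{turns} if $\alpha$ reaches a value $(2k+1)\pi$, with $k\ge0$, during $[0,T]$. For the value of $k$ under discussion, $t_*$ denotes the first such time, and $t_\ell$ denotes the unique time at which $\alpha=(2k+\frac12)\pi$. Put $\xi=1.05p$, $x_1=0.22p$, $x_2=0.211q$, and
\begin{align*}
\mu&=\frac{0.397E\xi/\rho+0.09a\xi+0.212\xi^2+0.067\xi^3/\rho}{\omega^2\cos a},\\
M&=\frac{1.002}{\omega}\sum_{i=1,2}\Big[x_i(E+0.0963\rho^2)+0.407\rho x_i^2+0.23x_i^3\Big].
\end{align*}
Under (\ref{box}) we have $\xi/\rho\le0.727$, $x_1/\rho\le0.153$ and $x_2/\rho\le0.22$. Hence $\mu\le0.093$ and $M\le0.058\rho$.

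\medskip\noindent\textbf{Lemma 2.} \emph{If the leg turns, then for $0\le t\le t'\le t_*$,}
\[
r(t)\ge\rho\sqrt{1-2\mu}-M\ge0.84\rho,\qquad \alpha(t')-\alpha(t)\le t'-t+0.004 .
\]
\emph{In particular $T\ge(2k+1)\pi-0.047$, and by (\ref{stance}),}
\begin{equation}\label{slow}
E\le0.0257\,(p+q)^2 .
\end{equation}

\smallskip\noindent\emph{Proof.} We divide $[0,t_*]$ into three stages.

The initial stage ends at the first time $t_1$ at which $x$ or $w$ vanishes. During it, $D\le0$, $\dot\alpha\le1$, $N>0.7$, and $\psi$ is convex. Suppose that $\dot\psi<0$ and $z\ge-2a$ at some moment. Then $\psi\le\psi(0)=-p-2\gamma<x$, so $z<2x$ and $N|\sin z|>|\sin x|$. Thus $\ddot z>0$ and $\ddot w>0$ at that moment. Since $\dot z(0)>0$, this excludes a first zero of $\dot z$, and so $-2a\le z\le w\le0$ throughout the stage. It also shows that $\ddot w>0$ whenever $\dot w\le0$.

Consequently $w$ decreases until some time $t_0\in[0,t_1]$ and then increases. By (\ref{polar}), $r$ increases until $t_0$ and then decreases. If $t_0=t_1$, no amplitude is lost. Otherwise $r_0=r(t_0)$ lies in $[\rho,2a]$. For the upper bound, either $\dot w(t_0)=0$, or else $t_0=0$, $a>\pi/6$ and $r_0\le1.001W<2a$.

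On $[t_0,t_1]$ write $y=-r_0\cos\beta$, with $0\le\beta\le\pi/2$. We have $\beta(t_0)\le0.043$. Also $\dot\beta\le1$, because $\dot y\le\dot w\le r_0\sin\beta$. Thus (\ref{stance}) gives $|x|\le\xi e^{-\beta}$. Inserting this in (\ref{D}), and extending the integral to $0\le\beta\le\pi/2$, we get
\[
\frac{r_0^2-r(t_1)^2}2=\frac1{\omega^2}\int|D|\,dw
\le\frac{r_0\left(0.397E\xi+0.045\xi r_0^2+0.212\xi^2r_0+0.067\xi^3\right)}{\omega^2\cos a}\le\mu r_0^2 .
\]
Here the integrals of $e^{-\beta}$, $e^{-\beta}\cos^2\beta$, $e^{-2\beta}\cos\beta$ and $e^{-3\beta}$ against $\sin\beta\,d\beta$ are less than $0.397$, $0.18$, $0.13041$ and $0.0974$. Hence $r\ge\rho\sqrt{1-2\mu}$ in this stage, and $x(t_1)\ge-\xi e^{-\pi/2}\ge-x_1$.

The final stage, which may be empty, begins at $t_2=\min\{t_*,\max(t_\ell,u)\}$. In it $x,w,\dot w\ge0$, so $\dot r\ge0$ and $\dot\alpha\le1$. If $x(t_2)>0$, then $t_2=t_\ell$ and the stage lasts at least $\pi/2$. By (\ref{stance}), $x(t_2)\le x_2$ in every case.

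In the middle stage $[t_1,t_2]$ we therefore have $-x_1\le x\le x_2$ and $|x|/\dot x\le1.002$. On any subinterval where $r\le\rho$, (\ref{dr}) shows that $r$ falls by at most $M$. This proves the amplitude bound. That bound gives $|x|/(\omega r)\le0.28$ in this stage, so (\ref{s3}) implies
\[
\dot\alpha\le1-E-\tfrac18\omega^2y^2+0.28\left(E+\tfrac14y^2+\tfrac{11}{16}x^2\right)\le1+0.2x^2 .
\]
The integral of $0.2x^2$ over the stage is at most $0.101(x_1^2+x_2^2)<0.004$. $\square$

\medskip
A turning leg \emph{overshoots} if $r(t_*)>\rho'$, or equivalently $w(t_*)>W'$. It has then swung past the position needed for landing.

\medskip\noindent\textbf{Lemma 3.} \emph{If $a,a'\le b+0.025b^3$ and $a'-a\le0.05b^3$, then a leg that turns overshoots.}

\smallskip\noindent\emph{Proof.} Put $\lambda=\gamma/b\in[b^2,0.38]$ and $\kappa=1-0.975\lambda$. Then
\[
a,a'\le1.008b,\quad p\le\kappa b,\quad q\le(1+1.025\lambda)b,\quad \rho\le W\le(1.5+0.54\lambda)b\le1.706b .
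\]
Since $p+q=a+a'$, (\ref{slow}) gives $E\le0.105b^2$. Hence $\omega^2\cos a\ge1-0.72b^2\ge\kappa$, and
\[
\rho\mu\le\big[0.044+(1.5+0.54\lambda)(0.096+0.234\kappa)+0.078\kappa^2\big]b^3\le0.617b^3,
\]
because the bracket decreases with $\lambda$. It follows that $\rho-\rho\sqrt{1-2\mu}\le1.053\rho\mu\le0.65b^3$.

The sums $\sum x_i$, $\sum x_i^2$ and $\sum x_i^3$ are at most $0.432b$, $0.106b^2$ and $0.028b^3$. Thus $M\le0.26b^3$ and $r(t_*)\ge\rho-0.91b^3$. On the other hand, (\ref{b}) gives
\[
\rho-\rho'\ge(W-W')\cos\tfrac W2\ge(0.925+0.7b^2)(1-0.364b^2)\,b^3\ge0.925b^3.\qquad\square
\]

\subsection*{Heelstrike detection}

The equation $w(T)=W'$ places the swing foot on the ramp at time $T$. We must also check that the foot arrives from above and has not landed earlier.

When $z(T)>0$, let $J=(\tau,T]$ be the maximal final interval on which $x>0$ and $z>0$. On $J$, $\psi$ is concave and $\ddot c=\sin x+N\sin z>0$. Write $\bar\alpha=\max_{[0,T]}\alpha$.

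\medskip\noindent\textbf{Lemma 4.} \emph{Suppose $w(T)=W'$. In each of the following cases the first heelstrike occurs at $T$ and is transversal.}

(i) \emph{$\bar\alpha<\pi$ and $\dot c(T)>0$. The step is then short.}

(ii) \emph{$(2k+1)\pi<\bar\alpha<(2k+\frac32)\pi$, and either $k=0$ or $q\le75\gamma$. The step then has type $k$.}

\smallskip\noindent\emph{Proof.} A heelstrike requires $z>0$ and $x=\gamma+z/2>\gamma$. We show that these conditions can hold only in $J$.

If $k=0$, which we take to include case (i), put $t_b=0$. Otherwise let $t_b$ be the last time at which $\alpha=(2k-0.4)\pi$. Lemma 2 then gives $w(t_b)<-0.24W$ and $T-t_b\ge1.4\pi-0.004$, so $x(t_b)\le0.0126q$ by (\ref{stance}). In both cases $z(t_b)<0$ and $x(t_b)<\gamma$.

On $[t_b,t_\ell]$ we have $w\le0$. There $z\le0$ while $x\le0$, and by (\ref{s2}) $z$ is convex while $x\ge0$. Hence $z$ stays positive once it becomes positive. After $t_\ell$ we have $w>0$, so $z>0$ whenever $x>0$. Every possible heelstrike therefore lies in $J$.

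Since $c$ is convex on $J$, it remains to show that $\dot c(T)>0$ in case (ii). By (\ref{s2}), $\dot w\le0$ at time $\max(t_*,u)$, and so $\dot\psi<0$ there. Afterwards $\psi$ is concave. Thus $\dot c(T)=\dot x(T)-\dot\psi(T)>0$. $\square$

\subsection*{Assembling gaits from steps}

Each step of a gait must satisfy an energy balance and a landing condition. We encode the latter by a continuous function of $(p,E,p')$:
\[
\Phi_{\rm short}=\max\{\bar\alpha-\pi,\ y(T)-\rho'\},\qquad
\Phi_k=\min\{\bar\alpha-(2k+1)\pi,\ \rho'-y_k\}.
\]
Here $y_k=y(T)$ if $\alpha(T)\le(2k+\frac32)\pi$, and $y_k=0$ otherwise. By Lemma 1, each $\Phi$ is positive for small $E$.

Suppose $\bar\alpha=(2k+1)\pi$ and the leg overshoots. Then $\dot w\ge0$ on $[t_*,T]$, so $y(T)>\rho'$. Hence $\Phi_k\ne0$, and for $k=0$ also $\Phi_{\rm short}\ne0$. So, provided turning implies overshooting, any zero of $\Phi$ has $w(T)=W'$ and has $\bar\alpha$ in the range required by Lemma 4.

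\medskip\noindent\emph{Proof of Theorem 3.} Take $a'=a$ and $E=h(a)$, so that $G(a,E)=E$. Let $a$ range over $[a_0,b)$, where $h(a_0)=0.11a_0^2$. Since $h(\gamma)>0.4$, we have $a_0>\gamma$. By (\ref{b}), $p\le b-b^3-0.7b^5<0.36$, so (\ref{box}) holds.

At $a_0$ the leg cannot turn, by (\ref{slow}), and so $\Phi_0<0$. As $a\to b$ we have $E\to0$, and so $\Phi_0>0$. By Lemmas 3 and 4, a zero of $\Phi_0$ is the required gait. $\square$

\medskip
For general sequences we solve all the conditions at once. Fix an interval $I=[a_-,a_+]$ and a number $\bar E$ such that (\ref{box}) holds for $a,a'\in I$ and $0<E\le\bar E$. Call such a triple \emph{linked} if $G(a',E)>0$ and $E=G(a,E^-)$ for some $E^-\in(0,\bar E]$.

\medskip\noindent\textbf{Lemma 5.} \emph{Let $\mathcal A$ be a set of step types, possibly including ``short''. Assume that:}

(a) \emph{$G(a_-,E)>\bar E$ and $G(a_+,E)<0$ for $0<E\le\bar E$;}

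(b) \emph{for each $\sigma\in\mathcal A$, $\Phi_\sigma<0$ at linked triples with $E=\bar E$;}

(c) \emph{for each $\sigma\in\mathcal A$, every linked zero of $\Phi_\sigma$ is a step of type $\sigma$.}

\noindent\emph{Then every sequence in $\mathcal A^{\mathbb Z}$ is realized by a gait, and every periodic sequence by a gait of the same least period. Any $m$ types from $\mathcal A$ give a compact invariant set of entropy at least $\log m$.}

\smallskip\noindent\emph{Proof.} For each $\sigma$ choose $\epsilon_\sigma\in(0,\bar E)$ so that $\Phi_\sigma>0$ when $E=\epsilon_\sigma$. Given $(\sigma_n)$, map $\prod_n(I\times[\epsilon_{\sigma_n},\bar E])$ into itself by
\[
a_n\mapsto a_n+G(a_n,E_{n-1})-E_n,\qquad
E_n\mapsto E_n+\Phi_{\sigma_n}(p_n,E_n,p_{n+1}),
\]
clipping each coordinate to its interval. The Schauder--Tychonoff theorem gives a fixed point. For periodic $(\sigma_n)$, apply it to the sequences with that period.

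At a fixed point, (a) excludes $a_n=a_\pm$. So $E_n=G(a_n,E_{n-1})$ for all $n$, and every triple is linked. Condition (b) and the choice of $\epsilon_\sigma$ then exclude the endpoints for $E_n$. Thus every $\Phi_{\sigma_n}$ vanishes, and by (c) the sequence is a gait.

For $m$ given types, the set of all such solutions is compact. The type of each step varies continuously on it, since the $m$ zero sets are closed and disjoint there. The initial states of these solutions form a compact invariant set. On this set the stride map has closed graph, hence is continuous, and it factors onto the full shift on $m$ symbols. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} Take $a_\pm=b\pm0.025b^3$ and $\bar E=0.055b^6$. By (\ref{b}), $0.6b<p,p'\le b-0.975b^3-0.7b^5<0.36$, and (\ref{box}) holds. On $I$ we have $a\ge0.992b$, $\sin2a\ge1.6a$ and $dh/da\le-0.9a$. Hence $|h(a_\pm)|\sin^22a_\pm\ge0.056b^6$, which gives (a).

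Since $q\le\gamma^{1/3}+1.025\gamma<75\gamma$, Lemmas 3 and 4 give (c).

By Lemma 2 and (\ref{stance}), $\bar\alpha\ge3\pi$ forces $E\le1.77\times10^{-4}b^2$, and $\bar\alpha\ge5\pi$ forces $E\le4\times10^{-7}b^2$. If $\gamma\ge0.002$, then $b\ge0.125$ and $\bar E>10^{-5}b^2$. If $\gamma\ge0.015$, then $b\ge0.24$ and $\bar E>1.8\times10^{-4}b^2$. This gives (b) for $k\ge2$ and for $k\ge1$, respectively. $\square$

\subsection*{Chaos with ordinary steps}

Short steps need more care, because a foot that is still advancing might only graze the ramp. To prove Theorem 2 we apply Lemma 5 with $\gamma=0.2$, $I=[0.44,0.56]$ and $\bar E=0.05$. Thus $0.24\le p,p'\le0.36$. Put $g(a)=h(a)\sin^22a$. Formula (\ref{G}) gives these rounded values:
\[
\begin{array}{c|ccccccc}
a&0.44&0.482&0.49&0.505&0.53&0.553&0.56\\ \hline
h&0.0870&0.0493&0.0424&0.0297&0.0091&-0.0092&-0.0147\\
g&0.0517&0.0332&0.0292&0.0213&0.0069&-0.0073&-0.0119\\
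\cos^22a&0.406&0.325&0.310&0.283&0.239&0.201&0.190
\end{array}
\]
The function $g$ decreases on $I$, since $dg/da\le2|h|-\sin^22a\,\sin(a+\gamma)<0$. The first and last columns give (a). For linked triples we have $E\ge g(a)$, and the table gives
\begin{equation}\label{link}
E<0.02\Rightarrow p>0.305,\qquad E\ge0.02\Rightarrow p<0.33,\qquad E=0.05\Rightarrow p<0.282 .
\end{equation}

\emph{Turning implies overshooting.} Suppose the leg turns in a linked triple. If $p\le0.29$, then (\ref{slow}) gives $E<0.0284<g(a)$, which is impossible. Also $E<0.0323$, so $G(a',E)>0$ forces $p'<0.353$ and $\rho'<0.714$.

If $p\ge0.33$, Lemma 2 gives $r(t_*)\ge0.84\rho>0.726$. If $0.29<p<0.33$, then $0.8109\le\rho\le0.8655$ and $E\le0.031$. These give $\mu\le0.063$ and $M\le0.037$, so $r(t_*)>0.72$. In both cases the leg overshoots. With Lemma 4 this proves (c) for long steps. By (\ref{slow}) no leg turns when $E=0.05$, so (b) also holds for long steps.

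\emph{A bound on the swing speed.} Suppose $p\le0.33$, $z\le0$ on $[0,\tau]$, $z(\tau)=0$ and $x(\tau)>0$. Then the initial stage of Lemma 2 ends at $u$, and $r(u)\le r(t_0)$.

If $\dot w(0)\ge0$, then $r(t_0)\le\rho/\cos0.043<0.867$. Otherwise $a<\pi/6$, $W<0.886$ and $|\dot w(0)|\le0.063$. While $w$ decreases and $x\le0$,
\[
\ddot w\ge0.738\sin0.76-\tfrac12\sin0.33>0.34 .
\]
The decrease therefore ends by time $0.19<u$ and amounts to less than $0.006$. So $r(t_0)\le2\sin\frac{W+0.006}2$. Altogether $r(u)\le0.867$, and $r(u)\le0.806$ if $p\le0.282$.

On $[u,\tau]$ we have $\dot z>0$, by convexity, and $\dot\psi+\sqrt{E/2}\le\dot z$. Hence
\[
\frac d{dt}\Big[\big(\dot\psi+\sqrt{E/2}\big)^2+2\omega^2(1-\cos z)\Big]
=2|\sin z|\Big[N\big(\dot\psi+\sqrt{E/2}\big)-\omega^2\dot z\Big]\le0 .
\]
At time $u$ the quantity being differentiated equals $\omega^2r(u)^2$. Therefore
\begin{equation}\label{speed}
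\dot\psi(\tau)\le\omega r(u)-\sqrt{E/2}.
\end{equation}

\emph{Condition} (b) \emph{for short steps.} Let $E=0.05$, so that $p<0.282$ and $\bar\alpha<\pi$. We must show that $w(T)<W'$, or equivalently $c(T)>0$. This is clear if $z(T)\le0$, so assume $z(T)>0$.

Integrating $\dot Y^2\ge Y^2+0.1$ shows that $x$ reaches $0.24$ by time $1.505$. It takes at most $0.702$ to go from $0$ to $0.24$, and at most $0.761$ to go from $0.24$ to $0.64$.

While $w,z\le0$, the equation of motion gives $\ddot w+\omega^2w\le E\max(x,0)$. We also have $W\ge0.76$ and $\dot w(0)/\omega\le-0.029$. As long as $w,z\le0$ and $x\le0.24$, variation of constants therefore yields
\[
w\le-0.76\cos\omega t-0.029\sin\omega t+0.003\le-0.13 .
\]
Thus $w$ and $z$ stay negative until $x=0.24$, and $\psi(\tau)=-x(\tau)<-0.24$. As in Lemma 4, $z\le0$ on $[0,\tau]$. By (\ref{speed}) and concavity, $\dot\psi\le0.607$ on $J$. Since $\dot x>0.7$ for $x\ge0.64$,
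\[
c(T)=p'-\psi(T)\ge p'+0.24-0.607\left(0.761+\frac{p'-0.24}{0.7}\right)>0 .
\]

\emph{Condition} (c) \emph{for short steps.} A linked zero of $\Phi_{\rm short}$ has $c(T)=0$ and $\bar\alpha<\pi$. By Lemma 4 it remains to exclude $\dot c(T)\le0$, so suppose that this holds. Convexity gives $\dot c\le0$ on $J$ and $c(\tau)>0$. Hence $x(\tau)>0.2$, $z(\tau)=0$ and $w(\tau)<-0.1$. Again $z\le0$ on $[0,\tau]$.

First let $E\ge0.02$, so that $p<0.33$. On $J$ we have $\dot\psi\ge\dot x$, and thus $0<\dot z\le2\dot\psi$. Integrating $d(\dot\psi^2)/dt=-2N\dot\psi\sin z$ over $J$ gives
\[
\dot\psi(\tau)^2\ge\dot x(T)^2+N(T)(1-\cos2a')\ge0.36+0.92(1-\cos q)+1.28E>0.753^2 .
\]
Here we used $1-\cos2a'\ge0.36$ and $q\ge0.64$. But (\ref{speed}) gives $\dot\psi(\tau)\le0.867\sqrt{0.96}-0.1<0.75$, a contradiction.

Now let $E<0.02$. By (\ref{link}), $p>0.305$, so $W>0.857$ and $\dot w(0)\ge-0.014$. Since $\dot x^2\le x^2+0.04$, the time needed to reach $x=0.2$ exceeds $\arsinh1.525+\arsinh1>2.08$. Until then $N\ge0.767$ and $-1.12\le z\le0$, so $N|\sin z|\ge0.61|z|$. With (\ref{stance}) this gives
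\[
\ddot w+0.61w\ge0.195\min(x,0)\ge-0.071e^{-t}.
\]
As $2.08\sqrt{0.61}\in(1.624,\pi)$, variation of constants shows that
\[
w(2.08)\ge-0.857\cos1.624-\frac{0.014+0.071}{\sqrt{0.61}}>-0.07 .
\]
On $[0,\tau]$, $w$ cannot decrease after it has started to increase, by the proof of Lemma 2 and (\ref{s2}). This contradicts $w(\tau)<-0.1$.

All hypotheses of Lemma 5 hold, and Theorem 2 follows. $\square$

\subsection*{Other questions}

Theorem 1 covers the slopes at which the period-doubling cascade is observed, and also slopes well below them. Chaotic gaits are therefore present long before the familiar gait is seen to lose stability. These gaits use extra oscillations, and so rely on ignoring scuffs during backward as well as forward swings. Theorem 2 needs only the usual scuff of a single swing, but concerns a steep ramp.

We have not proved the period-doubling cascade itself, and we do not claim that our chaotic sets are attracting. Natural next steps are to carry Theorem 2 down toward $\gamma=0.019$ and to track the multipliers of the gaits in Theorem 3.

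\begin{thebibliography}{9}

\bibitem{Garcia} M.~Garcia, A.~Chatterjee, A.~Ruina and M.~Coleman, The simplest walking model: stability, complexity, and scaling, J. Biomech. Eng. \textbf{120}, 281 (1998).

\bibitem{MS} C.~R.~Myers and J.~P.~Sethna, Python for education: computational methods for nonlinear systems, arXiv:0704.3182 (2007).

\bibitem{Mak} O.~Makarenkov, Existence and stability of a limit cycle in the model of a planar passive biped walking down a slope, arXiv:1904.00517 (2019).

\bibitem{LY} Q.~Li and X.-S.~Yang, New walking dynamics in the simplest passive bipedal walking model, Appl. Math. Model. \textbf{36}, 5262 (2012).

\bibitem{Oba} I.~Obayashi, S.~Aoi, K.~Tsuchiya and H.~Kokubu, Formation mechanism of a basin of attraction for passive dynamic walking induced by intrinsic hyperbolicity, arXiv:1407.5720.

\bibitem{Oka} K.~Okamoto, S.~Aoi, I.~Obayashi, H.~Kokubu, K.~Senda and K.~Tsuchiya, Fractal mechanism of basin of attraction in passive dynamic walking, Bioinspir. Biomim. \textbf{15}, 055002 (2020).

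\bibitem{ZG} P.~Zgliczy\'nski and M.~Gidea, Covering relations for multidimensional dynamical systems, J. Differential Equations \textbf{202}, 32 (2004).

\bibitem{MHO} A.~Mielke, P.~Holmes and O.~O'Reilly, Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center, J. Dynam. Differential Equations \textbf{4}, 95 (1992).

\end{thebibliography}

\end{document}
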